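\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\real}{\mathbb{R}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\wmu}{\widehat{\mu}}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\wh}{\widehat{h}}
\newcommand{\wGamma}{\widehat{\Gamma}}
\newcommand{\id}{\mathbf{I}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\info}{\mathcal{I}}
\newcommand{\convdist}{\stackrel{D}{\longrightarrow}}

\begin{document}

\title{The common centre of heteroscedastic vectors:\\ Oracle bounds and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

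\begin{abstract}
When data from several sources are pooled, the observations often share a centre but have unequal and unknown precisions. With one Gaussian vector per source, there are estimators whose error matches that of a statistician who knows the variances, up to factors logarithmic in the sample size. We prove that these factors can be removed if and only if the dimension $d$ is at least three. A single estimator, with no parameter to tune, achieves this for every sample size and every set of variances, and a similar bound holds for arbitrary spherical errors. When no observation carries a sizeable share of the information, ignorance of the variances multiplies the mean squared error by exactly $d/(d-2)$, and no estimator does better in the worst case. As applications, we obtain a polynomial time procedure and a test for the centre.
\end{abstract}

\section{Introduction}

Combining measurements of unequal quality is one of the oldest tasks in statistics. In its basic multivariate form, one observes independent vectors
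\begin{equation}\label{gauss}
X_i\sim N(\mu,\sigma_i^2\,\id),\qquad 1\le i\le n,
\end{equation}
in $\real^d$ and wants to estimate $\mu$. If the variances are known, the mean with weights $\sigma_i^{-2}$ is minimax and has mean squared error $d/\sum_{i}\sigma_i^{-2}$. We call it the oracle. If they are unknown, each observation brings its own nuisance parameter. Bartlett (1936) and Neyman and Scott (1948) studied a version of this problem with replicated scalar measurements, and an asymptotic efficiency theory for such models may be found in Bickel and Klaassen (1986).

The search for guarantees valid for every $n$ and every set of variances is more recent. Chierichetti \textsl{et al.} (2014) began it under the name of entangled single--sample Gaussians. On the line the oracle is far out of reach. For that case we refer to Liang and Yuan (2020), Devroye \textsl{et al.} (2023), Compton and Valiant (2024) and Han \textsl{et al.} (2026). Pensia \textsl{et al.} (2022) considered radially symmetric unimodal errors. Diakonikolas \textsl{et al.} (2025) allowed arbitrary covariance matrices, a model that inherits the univariate obstructions.

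In model (\ref{gauss}) with $d\ge2$, the usual benchmark is
\begin{equation}\label{bench}
d\Big/\sum_{i=2}^n\sigma_{(i)}^{-2},\qquad \sigma_{(1)}\le\dots\le\sigma_{(n)} .
\end{equation}
The best observation is left out because, already for $n=2$, the data do not reveal which one it is. Chierichetti \textsl{et al.} (2014) nearly attained (\ref{bench}) when $d$ is at least of order $\log n$. Compton and Valiant (2024) attained it for every $d\ge2$, up to a factor polylogarithmic in $n$. To the best of our knowledge, it has remained open whether a loss that grows with $n$ is necessary.

The main goal of this paper is to answer this question. For $d\ge3$, we attain (\ref{bench}) up to an absolute constant, with sub--Gaussian deviations. For $d=2$, we show that every estimator loses a factor of order at least $\log n$. A second goal is to find the exact constant. If no observation dominates, the smallest possible worst--case ratio between the risk of an estimator and that of the oracle tends to $d/(d-2)$.

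Our starting point is the analysis by Boente \textsl{et al.} (2019) of the spatial sign covariance operator at an estimated centre, which extends that of D\"urre \textsl{et al.} (2014). To move the centre inside a function that is singular at the origin, they use an exact identity for the squared norm and substitute it into itself. What remains are sums of inverse powers of the radii. These sums are negligible even when they have infinite expectation. We apply this device to the function $x/\|x\|^2$, whose expectation appears in their linear term, and use that function as a score for the centre. Its derivative is governed by a weighted sign covariance operator, and this is where the condition $d\ge3$ comes from. Their expansion needs a centre that already converges at the right rate. Providing one for arbitrary variances is the main new step here. We do so by integrating a likelihood ratio over the parameter space, in the manner of Ibragimov and Has'minskii (1981) and Catoni (2007), against a random weight suited to the singularities. As in Stein (1981), superharmonic powers of the norm play a central role.

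Section \ref{sec:est} defines the estimator and relates it to known procedures. Section \ref{sec:res} contains the deviation bound, the linear expansion and the lower bounds. Computation and testing are treated in Section \ref{sec:app}. All proofs are collected in the Appendix.

\section{The inverse square weighted estimator}\label{sec:est}

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the Euclidean inner product and norm. We write $s(x)=x/\|x\|$ for the spatial sign, $(u\otimes v)w=\langle v,w\rangle u$, and $\|\cdot\|_{\mathcal F}$ for the Hilbert--Schmidt norm. The letters $C$ and $c$ stand for positive absolute constants, which may change from line to line. In particular, they never depend on $n$, $d$ or the variances.

Given distinct points $X_1,\dots,X_n\in\real^d$, $n\ge2$, define for $\theta\in\real^d$ and $h>0$
\[
G(\theta,h)=\sum_{i=1}^n\log\left(\|X_i-\theta\|^2+h^2\right)-\frac32\log h^2,
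\qquad
m(\theta,h)=\sum_{i=1}^n\frac{h^2}{\|X_i-\theta\|^2+h^2}\,.
\]
The estimator $(\wmu,\wh)$ is a measurable minimizer of $G$. To see that the minimum is attained, let $2a$ be the smallest distance between two observations. At most one observation is closer than $a$ to $\theta$, so
\[
G(\theta,h)\ge(n-1)\log(a^2+h^2)-\log h .
\]
The right hand side diverges when $h\to0$ or $h\to\infty$. For $h$ in a compact subset of $(0,\infty)$, $G$ diverges when $\|\theta\|\to\infty$. Differentiating at the minimum gives
\begin{equation}\label{eq}
\sum_{i=1}^n\frac{X_i-\wmu}{\|X_i-\wmu\|^2+\wh^2}=0,\qquad m(\wmu,\wh)=\frac32\,.
\end{equation}
For computational purposes, we call $(\theta,h)$ a \textsl{near minimizer} if
\[
m(\theta,h)\ge1/2\qquad\mbox{and}\qquad G(\theta,h)\le\min G+6 .
\]
By (\ref{eq}), every minimizer is a near minimizer.

\subsection{Some general comments}

Minimizing $G$ amounts to fitting by maximum likelihood a spherical Student distribution with $3d/(2n-3)$ degrees of freedom. Student likelihoods are a standard robust tool, see Kent and Tyler (1991), but they are normally used with a fixed number of degrees of freedom. Here that number decreases with $n$, so that $\wh$ adapts to the most precise observations. The coefficient $3/2$ lies between one and two: a single observation cannot drive $\wh$ to zero, whereas two very close observations can make it small.

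With $\wh=0$, the first equation in (\ref{eq}) is the analogue of the equation of Bartlett (1936) and Neyman and Scott (1948). With $r$ replicates per source, their estimator has asymptotic efficiency $(r-2)/r$ under regularity conditions on the variances. The same score underlies the inverse norm sign test of Feng \textsl{et al.} (2021). The derivative of $x/\|x\|^2$ is $\{\id-2\,s(x)\otimes s(x)\}/\|x\|^2$. Hence the local behaviour of (\ref{eq}) is determined by $\id-2\wGamma$, where
\begin{equation}\label{gamma}
\wGamma=\frac{\sum_{i}\|X_i-\mu\|^{-2}\;s(X_i-\mu)\otimes s(X_i-\mu)}{\sum_{i}\|X_i-\mu\|^{-2}}
\end{equation}
is a weighted spatial sign covariance operator. For spherical errors $\esp\,\wGamma=\id/d$, so the mean curvature $1-2/d$ is positive exactly when $d\ge3$. This local argument is not enough, because $G$ is not convex and any tight cluster of observations may create a local minimum.

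\section{Finite sample and asymptotic results}\label{sec:res}

We work under one of the following assumptions.
\begin{itemize}
\item[\textbf{A.1}] $X_i=\mu+R_iU_i$, where $U_1,\dots,U_n$ are independent, uniform on the unit sphere, and independent of $\bR=(R_1,\dots,R_n)\in(0,\infty)^n$.
\item[\textbf{A.2}] The observations are independent and satisfy (\ref{gauss}), with $\sigma_i>0$.
\end{itemize}
Assumption \textbf{A.2} is a special case of \textbf{A.1}. The latter imposes no moments and allows dependent radii. With $R_{(1)}\le\dots\le R_{(n)}$, set
\[
V_j=\sum_{i>j}R_{(i)}^{-2},\qquad W_j=\sum_{i>j}\sigma_{(i)}^{-2},\qquad 0\le j<n .
\]
The oracle risk is $d/W_0$ and the benchmark (\ref{bench}) is $d/W_1$.

\begin{theorem}\label{th:dev}
Let $d\ge3$ and $n\ge2$. Assume \textbf{A.1} and let $(\wmu,\wh)$ be any measurable near minimizer. Then, for all $x>0$,
\begin{equation}\label{prod}
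\prob\left(\|\wmu-\mu\|>x\mid\bR\right)\le e^{Cd}\prod_{i=2}^n\left(1+\frac{x^2}{R_{(i)}^2}\right)^{-cd}.
\end{equation}
In particular, for all $1\le j<n$ and $z\ge C$,
\begin{equation}\label{poly}
\prob\left(\|\wmu-\mu\|^2>z\,j/V_j\mid\bR\right)\le z^{-cdj}.
\end{equation}
\end{theorem}

\begin{corollary}\label{co:dev}
Let $d\ge3$ and $n\ge2$. Assume \textbf{A.2} and let $(\wmu,\wh)$ be any measurable near minimizer.
\begin{itemize}
\item[a)] For all $1\le j<n$ and $z\ge C$, we have $\prob\left(\|\wmu-\mu\|^2>z\,jd/W_j\right)\le z^{-cdj}$.
\item[b)] Let $\delta\in(0,1)$ and suppose that $j=\lceil d^{-1}\log(1/\delta)\rceil<n$. With probability at least $1-\delta$,
\[
\|\wmu-\mu\|^2\le C\;\frac{d+\log(1/\delta)}{W_j}\,.
\]
\item[c)] There is an absolute integer $d_0\ge3$ such that $\left(\esp\|\wmu-\mu\|^4\right)^{1/2}\le C\,jd/W_j$ whenever $1\le j<n$ and $dj\ge d_0$.
\end{itemize}
\end{corollary}

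\begin{remark}
Part a) with $j=1$ shows that the benchmark (\ref{bench}) is attained, at any fixed confidence level, up to a factor free of $n$, $d$ and the variances. Part b) has the form of the oracle's own Gaussian deviation bound, and the estimator does not depend on $\delta$. For instance, suppose that some unknown $k\ge2$ observations have $\sigma_i\le1$, as in the subset--of--signals model of Liang and Yuan (2020). Then the squared error is $O_\prob(d/k)$, however many other observations there are and whatever their variances. We have made no attempt to optimize the constants.
\end{remark}

To go beyond the order of the error, we need the share of the most precise observation to be small. Define
\[
\varepsilon^2=\frac{R_{(1)}^{-2}}{V_0},\qquad Z=\frac1{\sqrt{V_0}}\sum_{i=1}^n\frac{X_i-\mu}{\|X_i-\mu\|^2}\,,
\]
and note that $\esp(\|Z\|^2\mid\bR)=1$.

\begin{theorem}\label{th:lin}
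Let $d\ge3$. Assume \textbf{A.1} and let $(\wmu,\wh)$ minimize $G$. There is an absolute constant $\varepsilon_0>0$ such that, on the event $\varepsilon\le\varepsilon_0$,
\[
\esp\left(\Big\|\sqrt{V_0}\,(\wmu-\mu)-\frac d{d-2}\,Z\Big\|^2\;\Big|\;\bR\right)\le C\varepsilon^2 .
\]
\end{theorem}

For $\eta>0$, let $\mathcal S_n(\eta)$ be the set of vectors $\sigma\in(0,\infty)^n$ such that $\sigma_{(1)}^{-2}\le\eta\,W_0$.

\begin{corollary}\label{co:lin}
Assume \textbf{A.2} and let $(\wmu,\wh)$ minimize $G$. For all $d\ge3$, $\eta\le c$ and $\sigma\in\mathcal S_n(\eta)$,
\[
\left|\frac{W_0}{d}\;\esp\|\wmu-\mu\|^2-\frac d{d-2}\right|\le C\eta^{1/20}.
\]
If $d$ is fixed and $\sigma\in\mathcal S_n(\eta_n)$ with $\eta_n\to0$, then $\sqrt{W_0}\,(\wmu-\mu)\convdist N\left(0,\frac{d}{d-2}\,\id\right)$.
\end{corollary}

\begin{remark}
The ratio $\sigma_{(n)}/\sigma_{(1)}$ is unrestricted, and the variances need not have a limiting distribution. When $\eta\to0$ and $d\to\infty$, at any relative speed, the estimator is fully efficient. The remainder in Theorem \ref{th:lin} is controlled by $\sum_iR_i^{-3}$, which has infinite expectation for Gaussian data in dimension three. As in Boente \textsl{et al.} (2019), a lower inverse moment suffices.
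\end{remark}

The next result shows that neither the restriction on $d$ nor the constant can be improved. Under \textbf{A.2}, define
\[
\rho_d(n,\eta)=\inf_{\tmu}\;\sup_{\mu\in\real^d,\ \sigma\in\mathcal S_n(\eta)}\;\frac{W_0}{d}\;\esp\|\tmu-\mu\|^2 ,
\]
where the infimum runs over all estimators.

\begin{theorem}\label{th:low}
Assume \textbf{A.2}.
\begin{itemize}
\item[a)] Fix $d\ge3$. If $\eta_n\to0$ and $n\eta_n\to\infty$, then $\rho_d(n,\eta_n)\to d/(d-2)$.
\item[b)] Let $d=2$ and $n\ge C$. For every estimator $\tmu$, there exist $\mu\in\real^2$ and $\sigma\in[1,n^{1/4}]^n$ such that
\[
\prob\left(\|\tmu-\mu\|^2\ge c\,\frac{\log n}{W_0}\right)\ge\frac15\,.
\]
\end{itemize}
\end{theorem}

\begin{remark}
The variances in b) satisfy $W_1\ge W_0/2$, so (\ref{bench}) cannot be attained up to a constant in the plane. Nor can it on the line, since a univariate estimator could be applied to each of the two coordinates. Together with Corollary \ref{co:dev}, this proves that (\ref{bench}) is attainable up to a constant, at every fixed confidence level, if and only if $d\ge3$. We do not determine the exact power of $\log n$ lost when $d=2$. The least favourable variances in a) produce a mixture density close to a multiple of $\|x\|^{2-d}$, whose square root is the extremal profile in Hardy's inequality.
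\end{remark}

\section{Applications}\label{sec:app}

We give two uses of the results of Section \ref{sec:res}. The first shows that the lack of convexity is no obstacle to a polynomial time procedure. The second provides inference on $\mu$ without estimating any individual variance.

\subsection{On the computation of the estimator}

For each ordered pair $a\ne b$, consider the scales $h=2^\ell\|X_a-X_b\|$, with $\ell$ an integer and $1/(20n)\le2^\ell\le10$. For each such scale, consider the points $\theta$ of the lattice $X_a+(h/\sqrt d)\,\mathbb Z^d$ with $\|\theta-X_a\|\le(\sqrt{2n}+1)h$. Among all the resulting pairs $(\theta,h)$ with $m(\theta,h)\ge1/2$, select one with the smallest value of $G$.

\begin{proposition}\label{pr:comp}
This procedure returns a near minimizer. For fixed $d$, it uses $O(n^{3+d/2}\log n)$ arithmetic operations and evaluations of elementary functions. Moreover, under \textbf{A.2} and for every $d\ge3$, there is an estimator $\tmu$, computable in $d\,n^{C}$ such operations, for which
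\[
\prob\left(\|\tmu-\mu\|^2>z\,d/W_1\right)\le z^{-c},\qquad z\ge C .
\]
\end{proposition}

The exponent of $n$ is large, so this is a statement about complexity and not a practical recommendation.

\subsection{Tests for the common centre}

The scale $\wh$ estimates the precision of $\wmu$. To test $H_0:\mu=\mu_0$, let $(\wmu,\wh)$ minimize $G$ and define
\[
T_n=\frac{3(d-2)^2}{2d}\;\frac{\|\wmu-\mu_0\|^2}{\wh^2}\,.
\]

\begin{proposition}\label{pr:test}
Fix $d\ge3$ and assume that \textbf{A.1} holds for each $n$, with $\varepsilon\to0$ in probability. Then, under $H_0$, $T_n\convdist\chi^2_d$.
\end{proposition}

Inverting the test gives a confidence ball centred at $\wmu$. Under \textbf{A.2}, the proof of Corollary \ref{co:lin} shows that the condition on $\varepsilon$ holds whenever $\sigma_{(1)}^{-2}/W_0\to0$. In that case, the squared radius of the ball is asymptotically $d/(d-2)$ times that of the oracle's ball.

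\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

In the proofs of the upper bounds we take $\mu=0$, which is possible by translation equivariance. In the three lemmas and in the proofs of Theorems \ref{th:dev} and \ref{th:lin}, we condition on $\bR$ and treat the radii as constants. Let $\omega_d$ be the volume of the unit ball and, for $d\ge3$, put
\[
\alpha=\frac{2(d-2)}3,\qquad\gamma=\frac{d-2-\alpha}{d}=\frac{d-2}{3d}\,.
\]
Then $\alpha\ge2d/9\ge2/3$, $\alpha+2<d$ and $\gamma\ge1/9$. For $t>0$, define
\[
L(t)=\sum_{i=1}^n\log\Big(1+\frac{t^2}{R_i^2}\Big),\qquad
M(t)=\sum_{i=1}^n\frac{t^2}{t^2+R_i^2},\qquad
H(t)=L(t)-\frac32\log t^2 .
\]
Thus $M$ is the derivative of $L$ with respect to $\log t^2$, and $G(0,t)=H(t)+\sum_i\log R_i^2$. The choice of $\alpha$ ensures that
\begin{equation}\label{match}
t^{d-2}=\exp\left(\frac\alpha2\cdot\frac32\log t^2\right).
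\end{equation}
The proof of Theorem \ref{th:dev} compares an upper and a lower bound for the integral of
\[
\Lambda(y)=\prod_{i=1}^n\left(\frac{R_i}{\|X_i-y\|}\right)^{\alpha}\;\sum_{j=1}^n\frac1{\|X_j-y\|^2}\,,\qquad y\in\real^d .
\]

\begin{lemma}\label{le:sphere}
If $U$ is uniform on the unit sphere and $R>0$, then for all $y\in\real^d$,
\[
\esp\left(\frac{R}{\|RU-y\|}\right)^\alpha\le\left(1+\gamma\,\frac{\|y\|^2}{R^2}\right)^{-\alpha/2}.
\]
\end{lemma}

\noindent\textsc{Proof.} By scaling, take $R=1$. For $\tau>0$ and $q(x)=\|x\|^2+\tau$, the Laplacian of $q^{-\alpha/2}$ satisfies
\[
\Delta q^{-\alpha/2}=-\alpha\,q^{-\alpha/2-1}\left(d-(\alpha+2)\frac{\|x\|^2}{q}\right)\le-\alpha\gamma d\;q^{-\alpha/2-1}.
\]
The function $\esp\,q(U-y)^{-\alpha/2}$ is smooth and radial. Write it as $g(t)$, with $t=\|y\|$. Taking expectations and using Jensen's inequality, we get
\[
(t^{d-1}g')'\le-\alpha\gamma d\;t^{d-1}g^{1+2/\alpha}.
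\]
Hence $g$ is decreasing. Integrating from $0$ to $t$ then gives $g'(t)\le-\alpha\gamma\,t\,g(t)^{1+2/\alpha}$, that is, $(g^{-2/\alpha})'\ge2\gamma t$. Since $g(0)^{-2/\alpha}=1+\tau$, we obtain $g(t)\le(1+\gamma t^2)^{-\alpha/2}$. Now let $\tau\downarrow0$ and use monotone convergence. \qed

\begin{lemma}\label{le:up}
For all $t>0$,
\[
\esp\int_{3t<\|y\|\le6t}\Lambda(y)\,dy\le30^d\,\omega_d\;M(t)\,e^{-\alpha H(t)/2}.
\]
\end{lemma}

\noindent\textsc{Proof.} We first show that, if $\|x\|=R$,
\begin{equation}\label{ball}
\int_{\|y\|\le6t}\|x-y\|^{-\alpha-2}\,dy\le30^d\,\omega_d\,t^d\,(t^2+R^2)^{-\alpha/2-1}.
\end{equation}
If $R\ge12t$, then $\|x-y\|\ge R/2\ge(t^2+R^2)^{1/2}/3$ on the ball. So (\ref{ball}) holds with the constant $6^d3^{\alpha+2}\le18^d$.

If $R<12t$, we use that the integral is largest when $x=0$, where it equals $\omega_d(6t)^{d-\alpha-2}/\gamma$. Since $t\ge(t^2+R^2)^{1/2}/13$, inequality (\ref{ball}) holds with the constant $9\cdot13^d\le30^d$.

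On the shell $3t<\|y\|\le6t$ we have $\gamma\|y\|^2\ge t^2$. Consider the $j$-th summand of $\Lambda$. By independence, we may apply Lemma \ref{le:sphere} to each factor with $i\ne j$, and then (\ref{ball}) to the factor with index $j$. The expected integral of this summand is therefore at most
\[
\prod_{i\ne j}\Big(1+\frac{t^2}{R_i^2}\Big)^{-\alpha/2}\;\frac{30^d\,\omega_d\,t^d\,R_j^\alpha}{(t^2+R_j^2)^{\alpha/2+1}}
=30^d\,\omega_d\,t^{d-2}e^{-\alpha L(t)/2}\,\frac{t^2}{t^2+R_j^2}\,.
\]
Summing over $j$ and using (\ref{match}) gives the result. \qed

\begin{lemma}\label{le:down}
Let $t,t_0>0$. If $(\theta,h)$ is a near minimizer with $\|\theta\|>9t$, then
\[
\int_{\|y\|>3t}\Lambda(y)\,dy\ge\frac38\,\omega_d\,e^{-3\alpha}\,e^{-\alpha H(t_0)/2}.
\]
\end{lemma}

\noindent\textsc{Proof.} Let $\mathcal D$ be the ball of centre $\theta$ and radius $h$, with the two closed balls of radius $3t$ centred at $0$ and $2\theta$ removed. This set is symmetric about $\theta$ and is contained in $\{\|y\|>3t\}$. If $h<6t$, nothing has been removed. If $h\ge6t$, the removed volume is at most $2\omega_d(h/2)^d$. In both cases, $\mathcal D$ has volume at least $\frac34\omega_dh^d$.

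By symmetry, the average of $\|X_i-y\|^2$ over $y\in\mathcal D$ is at most $\|X_i-\theta\|^2+h^2$. The function
\[
(u_1,\dots,u_n)\mapsto\prod_iu_i^{-\alpha/2}\sum_ju_j^{-1}
\]
is decreasing in each variable on $(0,\infty)^n$. It is also convex, being a sum of log--convex functions. Jensen's inequality and (\ref{match}) give
\begin{align*}
\int_{\mathcal D}\Lambda(y)\,dy&\ge\frac34\,\omega_d\,h^{d}\,\prod_{i=1}^n\left(\frac{R_i^2}{\|X_i-\theta\|^2+h^2}\right)^{\alpha/2}\frac{m(\theta,h)}{h^2}\\
&=\frac34\,\omega_d\,m(\theta,h)\exp\left\{-\frac\alpha2\Big(G(\theta,h)-\sum_i\log R_i^2\Big)\right\}.
\end{align*}
It remains to use $m(\theta,h)\ge1/2$ and $G(\theta,h)\le G(0,t_0)+6$. \qed

\medskip
\noindent\textsc{Proof of Theorem \ref{th:dev}.} Put
\[
t_0^2=14/V_1,\qquad K(t)=\sum_{i\ge2}\log\left(1+t^2/R_{(i)}^2\right),\qquad Q(t)=L(t)-L(t_0).
\]
We claim that $M(t_0)\ge7/4$. If $R_{(2)}^2\le t_0^2/7$, two terms of $M(t_0)$ are at least $7/8$. Otherwise, $t_0^2+R_{(i)}^2\le8R_{(i)}^2$ for all $i\ge2$, so that $M(t_0)\ge t_0^2V_1/8=7/4$.

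Let $t\ge t_0$. Since $M$ is increasing, $M-3/2\ge M/7$ on $[t_0,\infty)$. Integrating with respect to $\log t^2$, we get, for all $\ell\ge0$,
\begin{equation}\label{growth}
H(t)-H(t_0)\ge Q(t)/7,\qquad Q(2^\ell t)\ge Q(t)+2\ell .
\end{equation}
Moreover, $K(t_0)\le t_0^2V_1=14$, and $u/(1+u)\le\log(1+u)$ for $u\ge0$. Hence
\begin{equation}\label{compare}
K(t)\le Q(t)+14,\qquad M(t)\le1+K(t)\le15+Q(t).
\end{equation}

Cover $\{\|y\|>3t\}$ by the shells of Lemma \ref{le:up} at the scales $2^\ell t$, $\ell\ge0$. Lemma \ref{le:down} and Markov's inequality give
\[
\prob(\|\wmu\|>9t)\le\frac83\,e^{3\alpha}\,30^d\sum_{\ell\ge0}M(2^\ell t)\exp\left\{-\frac\alpha2\left(H(2^\ell t)-H(t_0)\right)\right\}.
\]
Since $\alpha\ge2/3$, we have $(15+u)e^{-\alpha u/14}\le Ce^{-\alpha u/28}$ for $u\ge0$. By (\ref{growth}) and (\ref{compare}), the series is at most
\[
C\sum_{\ell\ge0}e^{-\alpha Q(2^\ell t)/28}\le Ce^{-\alpha Q(t)/28}\le Ce^{\alpha/2}e^{-\alpha K(t)/28}.
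\]
As $2d/9\le\alpha\le d$, this proves that $\prob(\|\wmu\|>9t)\le e^{Cd-dK(t)/126}$ for $t\ge t_0$. For $t<t_0$ we have $K(t)\le14$, and the same bound is trivial if $C\ge1$. Concavity of the logarithm gives $K(x/9)\ge K(x)/81$, and (\ref{prod}) follows.

To obtain (\ref{poly}), split $\{2,\dots,n\}$ into its $j$ residue classes modulo $j$. The numbers $R_{(i)}^{-2}$ are decreasing, so their sum over each class is at least
\[
R_{(j+1)}^{-2}+R_{(2j+1)}^{-2}+\cdots\ge V_j/j .
\]
Using $\prod_i(1+u_i)\ge1+\sum_iu_i$ within each class, we get $K(x)\ge j\log(1+x^2V_j/j)$. The probability in (\ref{poly}) is thus at most $e^{Cd}z^{-cdj}$. This is at most $z^{-cdj/2}$ when $z\ge e^{2C/c}$. \qed

\medskip
\noindent\textsc{Proof of Corollary \ref{co:dev}.} Relabel the observations so that $\sigma_1\le\dots\le\sigma_n$. Write $R_i^2=\sigma_i^2\xi_i$, with $\xi_i\sim\chi_d^2$ independent, and let $y_i=\log(1+x^2/R_i^2)$. Then
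\[
K(x)=\sum_iy_i-\max_iy_i\ge\min\Big(\sum_{i\ \rm odd}y_i,\ \sum_{i\ \rm even}y_i\Big).
\]
Let $\lambda=cd$ be the exponent in (\ref{prod}), where we may assume $c\le1$. For $a>0$, the function $u\mapsto(1+au^{-1/\lambda})^{-\lambda}$ has derivative $a(u^{1/\lambda}+a)^{-\lambda-1}$, so it is increasing and concave. Also,
\[
(\esp\,\xi_i^\lambda)^{1/\lambda}\le(\esp\,\xi_i^d)^{1/d}=\{d(d+2)\cdots(3d-2)\}^{1/d}\le3d .
\]
Jensen's inequality, applied to $u=\xi_i^\lambda$, yields
\[
\esp\,e^{-\lambda y_i}\le\left(1+\frac{x^2}{3d\sigma_i^2}\right)^{-\lambda}\le e^{-\lambda\kappa_i/3},\qquad\mbox{where }\ \kappa_i=\log\left(1+\frac{x^2}{d\sigma_i^2}\right).
\]
The $\kappa_i$ are decreasing, so their sums over the odd and over the even indices are both at least $\frac12\sum_{i\ge2}\kappa_i$. Taking expectations in (\ref{prod}), we find
\[
\prob(\|\wmu\|>x)\le2e^{Cd}\prod_{i=2}^n\left(1+\frac{x^2}{d\sigma_i^2}\right)^{-\lambda/6}.
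\]
Part a) now follows in the same way as (\ref{poly}). For b), take $z=\max(C,e^{1/c})$ in a) and note that $\log(1/\delta)\le jd\le d+\log(1/\delta)$. For c), choose $d_0$ so that $cd_0\ge3$ both in a) and in (\ref{poly}), and integrate the tail bound. \qed

\medskip
\noindent\textsc{Proof of Theorem \ref{th:lin}.} Rescaling the data and $(\theta,h)$ changes $G$ only by a constant, so we may assume $V_0=1$. Then $R_i\ge1/\varepsilon$ for all $i$. Choose $\varepsilon_0\le1/4$ with $d_0\varepsilon_0^2\le1/2$. This ensures $n>d_0$ and $V_{d_0}\ge1/2$, so (\ref{poly}) with $j=d_0$ gives $\esp\|\wmu\|^4\le C$.

Let $\mathcal B=\{\|\wmu\|\le1/(4\varepsilon)\}$. On $\mathcal B$ we have $3R_i/4\le\|X_i-\wmu\|\le5R_i/4$. Since $R_i\ge4$, it follows that $m(\wmu,2)\ge\sum_i2R_i^{-2}=2$. The function $m$ is increasing in $h$, so (\ref{eq}) gives $\wh\le2$.

We now use the device of Boente \textsl{et al.} (2019). Put
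\[
q_i=\|X_i-\wmu\|^2+\wh^2,\qquad\beta_i=R_i^2-q_i=2\langle X_i,\wmu\rangle-\|\wmu\|^2-\wh^2 .
\]
Substituting the identity $q_i^{-1}=R_i^{-2}(1+\beta_i\,q_i^{-1})$ into itself gives $q_i^{-1}=R_i^{-2}+\beta_iR_i^{-4}+\beta_i^2R_i^{-4}q_i^{-1}$. Therefore,
\[
\frac{X_i-\wmu}{q_i}=\frac{X_i}{R_i^2}-\frac{(\id-2\,U_i\otimes U_i)\,\wmu}{R_i^2}+\zeta_i,
\]
where
\[
\zeta_i=\frac1{R_i^4}\left\{-(\|\wmu\|^2+\wh^2)X_i-\beta_i\,\wmu+\beta_i^2\,\frac{X_i-\wmu}{q_i}\right\}.
\]
Let $\tau=\|\wmu\|+2$. On $\mathcal B$ we have $\tau\le R_i$, $|\beta_i|\le3R_i\tau$ and $\|X_i-\wmu\|/q_i\le4/(3R_i)$. Hence $\|\zeta_i\|\le16\tau^2R_i^{-3}$. Summing over $i$, and using (\ref{eq}), (\ref{gamma}) and $\sum_iR_i^{-3}\le\varepsilon$, we obtain on $\mathcal B$
\begin{equation}\label{expansion}
\Big\|\frac{d-2}{d}\,\wmu-Z\Big\|\le2\,\|\wGamma-\id/d\|_{\mathcal F}\,\|\wmu\|+16\,\varepsilon\,\tau^2 .
\end{equation}

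If $Y_i$ are independent centred elements of a Hilbert space with $\|Y_i\|\le b_i$, expanding the fourth power gives $\esp\|\sum_iY_i\|^4\le3(\sum_ib_i^2)^2$. Consequently,
\[
\esp\|Z\|^4\le3,\qquad\esp\|\wGamma-\id/d\|_{\mathcal F}^4\le3\Big(\sum_iR_i^{-4}\Big)^2\le3\varepsilon^4 .
\]
By the Cauchy--Schwarz inequality, the right hand side of (\ref{expansion}) has second moment at most $C\varepsilon^2$. Since $d/(d-2)\le3$, this settles the contribution of $\mathcal B$. The indicator of the complement of $\mathcal B$ is at most $16\varepsilon^2\|\wmu\|^2$, so the complement contributes at most
\[
16\,\varepsilon^2\,\esp\left[\|\wmu\|^2(\|\wmu\|+3\|Z\|)^2\right]\le C\varepsilon^2. \qquad\qed
\]

\medskip
\noindent\textsc{Proof of Corollary \ref{co:lin}.} Rescale so that $W_0=1$. Then the numbers $w_i=\sigma_i^{-2}$ add up to one and are at most $\eta$. The variables $Y_i=(d-2)/\xi_i$ have mean one, and
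\[
\esp\,Y_i^{5/4}=\Big(\frac{d-2}2\Big)^{5/4}\,\frac{\Gamma(d/2-5/4)}{\Gamma(d/2)}\le C\qquad\mbox{for all }d\ge3 .
\]
Note that $(d-2)V_0=\sum_iw_iY_i$. The inequality of von Bahr and Esseen (1965) states that $\esp|\sum_iA_i|^p\le2\sum_i\esp|A_i|^p$ for independent centred $A_i$ and $1\le p\le2$. Hence
\[
\esp|(d-2)V_0-1|^{5/4}+\esp\max_i(w_iY_i)^{5/4}\le C\sum_iw_i^{5/4}\le C\eta^{1/4}.
\]
Let $\mathcal E$ be the event on which both $|(d-2)V_0-1|$ and $\max_iw_iY_i$ are at most $\eta^{1/10}$. It depends only on $\bR$, and its complement has probability at most $C\eta^{1/8}$. For small $\eta$, we have $\varepsilon^2\le2\eta^{1/10}$ on $\mathcal E$. There, Theorem \ref{th:lin} gives
\[
\esp\left(\|\wmu\|^2\mid\bR\right)=\Big(\frac d{d-2}\Big)^2\,\frac{1+O(\varepsilon)}{V_0}=\frac{d^2}{d-2}\left(1+O(\eta^{1/20})\right),
\]
with absolute implied constants. For small $\eta$ we also have $n>d_0$ and $W_{d_0}\ge1/2$, so Corollary \ref{co:dev} c) yields $\esp\|\wmu\|^4\le Cd^2$. By the Cauchy--Schwarz inequality, the complement of $\mathcal E$ contributes at most $Cd\,\eta^{1/16}$ to the risk. This proves the first assertion.

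Given $\bR$, the vector $Z$ is a sum of independent centred terms of norm at most $\varepsilon$, and its covariance is $\id/d$. For fixed $d$, Lindeberg's theorem gives $Z\convdist N(0,\id/d)$. The second assertion follows from Theorem \ref{th:lin}, because $(d-2)V_0\to1$ in probability. \qed

\medskip
\noindent\textsc{Proof of Theorem \ref{th:low}.} Let $J\ge1$ and let $p\ge0$ be a function on $[0,J]$, to be chosen below. Draw $\sigma_1,\dots,\sigma_n$ independently, in such a way that $u=\log\sigma_i$ has density proportional to $p(u)e^{2u}$ on $[0,J]$. The observations are then i.i.d.\ with density $f(\cdot-\mu)$, where $f$ is smooth, positive and radial. Write $\info=\int\|\nabla f\|^2/f$ and $\bar w=\esp\,\sigma_1^{-2}$. With $b=(d-2)/2$, define
\[
B_q(t)=\int_0^Jp(u)\,v^qe^{-v}\,du,\qquad\mbox{where }\ v=e^{2(t-u)}/2 .
\]
For $\|x\|=e^t$ we have $v=\|x\|^2/(2\sigma^2)$, where $\sigma=e^u$. So, for a constant $\kappa>0$,
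\[
f(x)=\kappa\,\|x\|^{2-d}B_b(t),\qquad\|\nabla f(x)\|=2\kappa\,\|x\|^{1-d}B_{b+1}(t).
\]
We also have $d\,\bar w=\esp(\|X_1-\mu\|^2/\sigma_1^4)$, and $\|x\|^2/\sigma^4=4v^2/\|x\|^2$. Computing this expectation and $\info$ in polar coordinates, we find
\begin{equation}\label{ratio}
\frac{\info}{d\,\bar w}=\frac{\int_\real B_{b+1}^2/B_b\,dt}{\int_\real B_{b+2}\,dt}\,,\qquad\int_\real B_{b+2}\,dt=\frac{\Gamma(b+2)}2\int_0^Jp(u)\,du .
\end{equation}
By the Cauchy--Schwarz inequality, $B_{b+1}^2/B_b\le B_{b+2}$.

\smallskip
a) The upper bound is Corollary \ref{co:lin}. For the lower bound, take $p=1$. If $y\in(0,1)$ and $q>0$, then $B_q(Jy)\to\Gamma(q)/2$ as $J\to\infty$. Since $b>0$, the nonnegative function $B_{b+2}-B_{b+1}^2/B_b$, evaluated at $Jy$, tends to
\[
\frac12\left(\Gamma(b+2)-\frac{\Gamma(b+1)^2}{\Gamma(b)}\right)=\frac{\Gamma(b+1)}2\,.
\]
Fatou's lemma on $y\in(0,1)$ and (\ref{ratio}) give
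\begin{equation}\label{hardy}
\limsup_{J\to\infty}\frac{\info}{d\,\bar w}\le1-\frac1{b+1}=\frac{d-2}d\,.
\end{equation}

Fix $J$. The information matrix of the location family is $(\info/d)\,\id$. The van Trees inequality (Gill and Levit, 1995), applied to each coordinate with increasingly diffuse priors, shows that every estimator has $\sup_\mu\esp\|\tmu-\mu\|^2\ge d^2/(n\info)$ in the mixture model. Since $n\eta_n\to\infty$, the cube $[1,e^J]^n$ is contained in $\mathcal S_n(\eta_n)$ for large $n$. Conditioning on $\sigma$, we conclude that
\[
\frac{d^2}{n\info}\le\rho_d(n,\eta_n)\;d\;\esp\,W_0^{-1}.
\]
The law of large numbers and bounded convergence give $n\,\esp\,W_0^{-1}\to1/\bar w$. Thus $\liminf_n\rho_d(n,\eta_n)\ge d\,\bar w/\info$. Letting $J\to\infty$ and using (\ref{hardy}) proves a).

\smallskip
b) Now $b=0$. Take $J=(\log n)/4$ and $p(u)=J-u$, so that $\int B_2\,dt=J^2/4$. We use that $ve^{-v}+v^2e^{-v}\le Ce^{-|t-u|}$.

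Suppose first that $0\le t\le J-1$. Restricting the integral to $u\ge t$, where $v\le1/2$, gives $B_0(t)\ge c(J-t)^2$. From $p(u)\le J-t+|t-u|$ we get $B_1(t)\le C(J-t)$. Hence $B_1^2/B_0\le C$ on this interval. Outside it, we bound $B_1^2/B_0$ by $B_2$, and
\[
\int_{t<0}B_2\,dt\le C\int_0^JJe^{-u}\,du\le CJ,\qquad\int_{t>J-1}B_2\,dt\le C\int_0^J(J-u)e^{-(J-u)}\,du\le C .
\]
Therefore, (\ref{ratio}) gives $\info\le C\bar w/J$.

Choose $\theta$ with $\|\theta\|^2=1/(n\info)$. Then
\[
\int\left(\sqrt{f(x-\theta)}-\sqrt{f(x)}\right)^2dx\le\|\theta\|^2\int\|\nabla\sqrt f\|^2=\frac1{4n}\,.
\]
The squared Hellinger distance is subadditive over products and dominates the squared total variation distance. So the laws of the sample under $\mu=0$ and $\mu=\theta$ are within $1/2$ in total variation. For one of these two values of $\mu$, we thus have $\|\tmu-\mu\|\ge\|\theta\|/2$ with probability at least $1/4$.

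Since $n^{-1/2}\le\sigma_i^{-2}\le1$, Chebyshev's inequality gives $\prob(W_0<n\bar w/2)\le4/(n\bar w)\le4n^{-1/2}$. For large $n$, with probability at least $1/5$ in the mixture model,
\[
\|\tmu-\mu\|^2\ge\frac1{4n\info}\ge\frac{cJ}{n\bar w}\ge\frac{cJ}{2W_0}\,.
\]
The same is then true conditionally on some $\sigma\in[1,n^{1/4}]^n$. \qed

\medskip
\noindent\textsc{Proof of Proposition \ref{pr:comp}.} Let $(\wmu,\wh)$ minimize $G$. Put $r_i=\|X_i-\wmu\|$ and $\pi_i=\wh^2/(\wh^2+r_i^2)$. By (\ref{eq}), $\sum_i\pi_i=3/2$ and $\sum_i\pi_i(X_i-\wmu)=0$.

We first show that every pair $(\theta,h)$ with $\|\theta-\wmu\|\le\wh\le h\le2\wh$ is a near minimizer. Using $\log(1+u)\le u$ and the two equations above,
\[
G(\theta,h)-G(\wmu,\wh)\le\frac32\;\frac{\|\theta-\wmu\|^2+h^2-\wh^2}{\wh^2}\le6 .
\]
Also, $\|X_i-\theta\|^2\le2r_i^2+2\wh^2$, so $m(\theta,h)\ge\sum_i\pi_i/3=1/2$. It now suffices to check that the search includes such a pair.

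Let $X_a$ and $X_{a'}$ be the nearest and second nearest observations to $\wmu$. Then $1/(2n)\le\pi_{a'}\le3/4$, which gives
\[
\wh/\sqrt3\le r_{a'}\le\sqrt{2n}\,\wh .
\]
Let $N=\{i:r_i\le10n\wh\}$, which contains $a$ and $a'$. Let $D=\|X_a-X_b\|$ be the largest distance from $X_a$ to an observation indexed by $N$. We have $\sum_{i\notin N}\pi_ir_i\le\wh/10$ and $\sum_{i\in N}\pi_i\ge1$. The equation $\sum_i\pi_i(X_i-\wmu)=0$ therefore implies $r_a\le D+\wh/10$. Hence $\wh/\sqrt3\le r_{a'}\le2D+\wh/10$, and so $\wh/5\le D\le20n\wh$.

It follows that one of the scales attached to $(a,b)$ lies in $[\wh,2\wh)$. The corresponding lattice has a point within $h/2\le\wh$ of $\wmu$. This point is within $(\sqrt{2n}+1)h$ of $X_a$, as required.

For fixed $d$, there are $O(n^2\log n)$ scales, each with $O(n^{d/2})$ lattice points, and each evaluation costs $O(n)$. This gives the operation count.

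For the last assertion, if $d<d_0$, use this procedure and Corollary \ref{co:dev} a) with $j=1$. If $d\ge d_0$, split the coordinates into blocks with sizes between $d_0$ and $2d_0$, and apply the procedure to each block. Every block satisfies \textbf{A.2} with the same variances. Corollary \ref{co:dev} c) with $j=1$ then gives $\esp\|\tmu-\mu\|^2\le Cd/W_1$, and Markov's inequality concludes the proof. \qed

\medskip
\noindent\textsc{Proof of Proposition \ref{pr:test}.} By conditioning and passing to subsequences, we may assume that the radii are constants, with $V_0=1$ and $\varepsilon\to0$. Theorem \ref{th:lin} and Lindeberg's theorem give $\wmu\convdist N(0,d(d-2)^{-2}\,\id)$. The proof of Theorem \ref{th:lin} also shows that $\wh\le2$ with probability tending to one. Since $\min_iR_i\to\infty$, it follows that $q_i/R_i^2\to1$ in probability, uniformly in $i$. The second equation in (\ref{eq}) then yields $\wh^2\to3/2$ in probability, and the result follows from Slutsky's lemma. \qed

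\section*{References}
\begingroup\small\parindent=0pt\parskip=3pt

Bartlett, M. S. (1936). The information available in small samples. \textsl{Proc. Cambridge Philos. Soc.}, \textbf{32}, 560--566.

Bickel, P. J. and Klaassen, C. A. J. (1986). Empirical Bayes estimation in functional and structural models, and uniformly adaptive estimation of location. \textsl{Adv. Appl. Math.}, \textbf{7}, 55--69.

Boente, G., Rodriguez, D. and Sued, M. (2019). The spatial sign covariance operator: Asymptotic results and applications. \textsl{J. Multivariate Anal.}, \textbf{170}, 115--128. (arXiv version, April 2018.)

Catoni, O. (2007). \textsl{PAC-Bayesian Supervised Classification}. IMS Lecture Notes--Monograph Series, \textbf{56}.

Chierichetti, F., Dasgupta, A., Kumar, R. and Lattanzi, S. (2014). Learning entangled single-sample Gaussians. \textsl{Proc. 25th ACM--SIAM Symposium on Discrete Algorithms}.

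Compton, S. and Valiant, G. (2024). Near-optimal mean estimation with unknown, heteroskedastic variances. \textsl{Proc. 56th ACM Symposium on Theory of Computing}.

Devroye, L., Lattanzi, S., Lugosi, G. and Zhivotovskiy, N. (2023). On mean estimation for heteroscedastic random variables. \textsl{Ann. Inst. H. Poincar\'e Probab. Statist.}, \textbf{59}, 1--20.

Diakonikolas, I., Kane, D. M., Liu, S. and Pittas, T. (2025). Entangled mean estimation in high dimensions. \textsl{Proc. 57th ACM Symposium on Theory of Computing}.

D\"urre, A., Vogel, D. and Tyler, D. E. (2014). The spatial sign covariance matrix with unknown location. \textsl{J. Multivariate Anal.}, \textbf{130}, 107--117.

Feng, L., Liu, B. and Ma, Y. (2021). An inverse norm sign test of location parameter for high-dimensional data. \textsl{J. Bus. Econom. Statist.}, \textbf{39}, 807--815.

Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \textsl{Bernoulli}, \textbf{1}, 59--79.

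Han, Y., Shetty, A. and Shkrob, J. (2026). An empirical Bayes perspective on heteroskedastic mean estimation. Preprint.

Ibragimov, I. A. and Has'minskii, R. Z. (1981). \textsl{Statistical Estimation: Asymptotic Theory}. Springer.

Kent, J. T. and Tyler, D. E. (1991). Redescending $M$-estimates of multivariate location and scatter. \textsl{Ann. Statist.}, \textbf{19}, 2102--2119.

Liang, Y. and Yuan, H. (2020). Learning entangled single-sample Gaussians in the subset-of-signals model. \textsl{Proc. 33rd Conference on Learning Theory}.

Neyman, J. and Scott, E. L. (1948). Consistent estimates based on partially consistent observations. \textsl{Econometrica}, \textbf{16}, 1--32.

Pensia, A., Jog, V. and Loh, P.-L. (2022). Estimating location parameters in sample-heterogeneous distributions. \textsl{Inf. Inference}, \textbf{11}, 959--1036.

Stein, C. (1981). Estimation of the mean of a multivariate normal distribution. \textsl{Ann. Statist.}, \textbf{9}, 1135--1151.

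von Bahr, B. and Esseen, C.-G. (1965). Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \textsl{Ann. Math. Statist.}, \textbf{36}, 299--303.

\endgroup

\end{document}
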